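\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\zed}{\mathbb{Z}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cM}{\mathscr{M}}
\newcommand{\cP}{\mathscr{P}}

\title{Odd covering systems and the prime seven}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the least common multiple of the moduli of a distinct covering
system is divisible by $2$ or by $315$.
\end{abstract}

\maketitle

\section{Introduction}

Finitely many residue classes
\[
 a_m \bmod m, \qquad m \in \cM,
\]
with pairwise different moduli $m>1$ form a \emph{distinct covering system} if
their union is $\zed$. Write $Q$ for the least common multiple of the moduli.
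Such systems go back to Erd\H{o}s \cite{E50}, whose minimum modulus problem was
solved by Hough \cite{H15}. The question of Erd\H{o}s and Selfridge, whether $Q$
can be odd, is still open. Hough and Nielsen \cite{HN19} showed that an odd $Q$
must be divisible by $3$. Balister, Bollob\'as, Morris, Sahasrabudhe and Tiba
introduced the distortion method, and used it to show that an odd $Q$ is
divisible by $9$ or $15$ \cite{BBMST22} and is not square-free \cite{BBMST21}.
Most recently Dai, Li, Li and Yi \cite{DLLY26} combined that method with a convex
comparison theorem to obtain $45 \mid Q$. Here we show that the prime $7$ is
needed as well.

\begin{theorem}\label{main_theorem}
A distinct covering system with no even modulus has a modulus divisible by $9$,
a modulus divisible by $5$, and a modulus divisible by $7$. Equivalently, every
distinct covering system has $2 \mid Q$ or $315 \mid Q$.
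\end{theorem}

The new assertion is that $7 \mid Q$. The other two follow quickly from the same
estimates, so we prove all three. The only outside input is an inequality of
Rosser and Schoenfeld. The numerical work consists of evaluating explicit
elementary expressions, the longest being a sum over the primes below $1000$.

The proof also says something about the remaining prime factors of $Q$. For
comparison, Berger, Felzenbaum and Fraenkel \cite{BFF87} showed that an odd $Q$
has at least six distinct prime factors.

\begin{theorem}\label{second_theorem}
If a distinct covering system has $Q$ odd, then $Q$ has at least seven distinct
prime factors, and one of them is $11$, $13$ or $17$.
\end{theorem}

We do not settle the question of Erd\H{o}s and Selfridge. The amount by which
our estimates miss it is recorded at the end of Section \ref{final_section}.

\section{Set-up}

Fix classes $a_m \bmod m$, $m \in \cM$, with distinct odd moduli greater than
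$1$. Throughout, $x_+ = \max(x,0)$ and
\[
 \theta = \tfrac73 .
\]
Let $\zed_p$ be the $p$-adic integers, with Haar probability measure $\lambda$.
For a finite set $\cP$ of odd primes put $X_\cP = \prod_{p \in \cP} \zed_p$, and
let $Q_\cP$ be the largest divisor of $Q$ composed of primes from $\cP$. We
regard residue classes to moduli composed of these primes as subsets of $X_\cP$,
and set
\[
 R_\cP = X_\cP \setminus \bigcup_{m \in \cM,\ m \mid Q_\cP} (a_m \bmod m).
\]
If $Q_\cP = Q$ and $R_\cP \neq \emptyset$, then the system does not cover $\zed$.

A \emph{load} on $X_\cP$ is a function
\[
 D = \sum_{m \mid Q_\cP} \one_{A_m},
\]
where $A_m$ is any residue class modulo $m$. The term $m=1$ gives $D \geq 1$.
The \emph{bias} of a non-zero finite measure $\mu$ on $X_\cP$, of total mass
$|\mu|$, is
\[
 \beta(\mu) = \frac{1}{|\mu|} \max_D \int D^\theta \, d\mu ,
\]
the maximum being over all loads. This is a fractional relative of the bias
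statistics of \cite{H15,HN19}.

We construct measures on $R_\cP$ by adding one prime at a time. The general step
is as follows. Put
\[
 G_p = 1 + \frac{4.121}{p-2} + \frac{7.1}{(p-2)^2}.
\]

\begin{theorem}\label{step_theorem}
Let $p \geq 7$ be a prime outside $\cP$, and let $\mu$ be a non-zero finite
measure on $R_\cP$ with $1.007\,\beta(\mu) < (p-1)^\theta$. Then there is a
non-zero finite measure $\mu'$ on $R_{\cP \cup \{p\}}$ with
\[
 \frac{G_p}{\beta(\mu')} \geq \frac{1}{\beta(\mu)} - \frac{1.007}{(p-1)^\theta}.
\]
\end{theorem}

The primes $3$ and $5$ need more care.

\begin{theorem}\label{initial_theorem}
The set $R_{\{3\}}$ carries a measure of bias at most $6.427$. The set
$R_{\{3,5\}}$ carries a measure of bias at most $22.8$, and one of bias at most
$9.04$ if $9 \nmid Q$.
\end{theorem}

The combined effect of the primes from $11$ on is measured by one series.

\begin{proposition}\label{sum_proposition}
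With $p$ and $q$ running over primes,
\[
 \sum_{p \geq 11} \frac{1}{(p-1)^\theta} \prod_{11 \leq q < p} G_q < 0.0433 .
\]
\end{proposition}

These three statements are proved in Section \ref{fiber_section}, Section
\ref{initial_section} and Appendix \ref{prime_appendix}. Theorem
\ref{main_theorem} then comes down to the inequality
$1.007 \cdot 22.8 \cdot 0.0433 < 1$.

\section{Overview of the argument}

Let $\mu$ be a measure on $R_\cP$ and let $p \notin \cP$. View
$X_{\cP \cup \{p\}} = X_\cP \times \zed_p$ as fibered over $X_\cP$. The new moduli
are those of the form $mp^j$ with $m \mid Q_\cP$ and $j \geq 1$. Because they are
distinct, there are loads $K_1, K_2, \ldots$ on $X_\cP$ such that the new
congruences remove at most $K_j(x)$ classes modulo $p^j$ from the fiber above
$x$. The proportion $\alpha(x)$ of this fiber that is removed is at most
$\sum_{j \geq 1} p^{-j}K_j(x)$. As $\sum_{j \geq 1}p^{-j} = 1/(p-1)$, convexity
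gives
\begin{equation}\label{alpha_moment}
 \int \alpha^\theta \, d\mu \leq \frac{\beta(\mu)|\mu|}{(p-1)^\theta}.
\end{equation}
We choose a measure $\nu_x$ on the surviving part of each fiber, depending only
on $x \bmod Q_\cP$, and define a measure $\mu'$ on $R_{\cP \cup\{p\}}$ by
\[
 d\mu'(x,x') = d\nu_x(x')\,d\mu(x).
\]

Call $F = \sum_{j \geq 0} b_j \one_{C_j}$ a \emph{test function} on $\zed_p$ if
the sum is finite, $b_j \geq 0$, and $C_j$ is a class modulo $p^j$. Thus
$C_0 = \zed_p$.

\begin{lemma}\label{growth_lemma}
Let $u_0, u_1, \ldots \geq 0$, and suppose that
$\int F^\theta d\nu_x \leq \sum_j u_j b_j^\theta$ for every $x$ and every test
function $F$. If $\mu' \neq 0$, then
\[
 \beta(\mu')|\mu'| \leq \beta(\mu)|\mu| \sum_{j \geq 0} u_j .
\]
\end{lemma}

\begin{proof}
Group the terms of a load $D$ on $X_{\cP \cup \{p\}}$ according to the power of
$p$ in the modulus. This gives
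\[
 D(x,\cdot) = \sum_{j:\, p^j \mid Q}\ \sum_{C \bmod p^j} n_{j,C}(x) \one_C ,
\]
where each $D_j = \sum_C n_{j,C}$ is a load on $X_\cP$. For fixed $x$, choose
$C_j = C$ with probability $n_{j,C}(x)/D_j(x)$. Then $D(x,\cdot)$ is the
expectation of the test function $\sum_j D_j(x)\one_{C_j}$. By convexity,
$\int D(x,\cdot)^\theta d\nu_x \leq \sum_j u_j D_j(x)^\theta$. Now integrate over
$x$.
\end{proof}

Reweighting fiber by fiber is the method of \cite{H15,BBMST22}. The distortion
method as set out in \cite{BBMST22} bounds the growth of moments using the
largest density allowed in any fiber. Our saving comes from lowering the mass of
a fiber as its density rises, and setting one effect against the other. The
second moment with square-free moduli shows how this works. Put density
$1+\alpha$ on the surviving part of the fiber, so that its mass is $1-\alpha^2$.
For all $0 \leq \alpha \leq 1$,
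\[
 (1-\alpha^2)b_0^2 + \frac{1+\alpha}{p}\,(2b_0b_1 + b_1^2)
 \leq \Bigl(1+\frac1p\Bigr)b_0^2 + \Bigl(\frac2p + \frac4{p^2}\Bigr)b_1^2 .
\]
So the moment grows by a factor $1 + 3/p + 4/p^2$. To first order this is the
growth under Haar measure, whereas the density bound $2$ alone gives $1 + 6/p$.
We use the exponent $\frac73$ in place of $2$ because it is numerically better.

The smaller density on lightly covered fibers is also exploited, by different
means, in the bound for the minimum modulus in \cite{DLLY26}. Our second saving
comes from giving unequal weights to the surviving classes at $3$ and $5$. The
idea of optimizing the measure at the first few primes is taken from
\cite{BBMST21}, where it is carried out by linear programming.

\section{H\"older's inequality and admissible fibers}\label{fiber_section}

Fix a prime $p$. Let $V$ be a random non-negative integer with
$\Prob(V \geq k) = p^{-k}$, and put
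\[
 \kappa = \kappa_p = \bigl(\E(1+V)^{4/3}\bigr)^{3/4}.
\]
A convex function of a sum of indicators has the largest mean when the events
are nested. This classical principle underlies \cite{DLLY26}. We need a version
in which the function varies from class to class.

\begin{lemma}\label{nesting_lemma}
Let $0 \leq l \leq J$, and let $N = \sum_{l<j \leq J} \one_{C_j}$, where $C_j$ is a
class modulo $p^j$. For each class $B$ modulo $p^l$, let $f_B$ be convex and
non-decreasing on $[0,\infty)$, with $f_B(0)=0$ and $\E f_B(V)<\infty$. Then
\[
 \sum_B p^l \int_B f_B(N)\, d\lambda \leq \max_B \E f_B(V).
\]
\end{lemma}

\begin{proof}
Write $\Delta f(k) = f(k+1)-f(k)$, and set
\[
 \Phi_B = \E f_B(V) = \sum_{k \geq 0} p^{-k-1}\Delta f_B(k), \qquad
 \Phi = \max_B \Phi_B .
\]
Let $B_j$ be the class modulo $p^l$ containing $C_j$, and let $k_j$ be the number
of $i$ with $l<i<j$ and $B_i = B_j$. On adding the indicators one at a time,
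convexity bounds the left side by
\[
 \sum_{l<j \leq J} p^{l-j}\Delta f_{B_j}(k_j).
\]
We show by induction on the number of terms that any such sum is at most $\Phi$.
Let $B = B_{l+1}$. The first term is $\Delta f_B(0)/p$. The others make up $1/p$
times a shorter sum of the same kind, in which $f_B$ is replaced by
$f_B(\cdot+1)-f_B(1)$, and hence $\Phi_B$ by $p\Phi_B - \Delta f_B(0)$. The total
is therefore at most
\[
 \max\Bigl(\Phi_B,\ \frac{\Delta f_B(0)+\Phi}{p}\Bigr).
\]
This is at most $\Phi$, since $\Delta f_B(0) \leq (p-1)\Phi_B$ by convexity.
\end{proof}

\subsection{Profiles}
From now on in this section $B$ runs over the classes modulo $p$. A
\emph{profile} is a list of non-negative numbers $M$ and $(y_B,d_B)_B$. It
\emph{bounds} a measure $\nu$ on $\zed_p$ if
\[
 |\nu| \leq M, \qquad \nu(B) \leq y_B, \qquad
 \nu \leq p\,d_B \lambda \ \text{ on } B .
\]
Given a test function $F$, let $S_B$ be the value of $b_0 + b_1\one_{C_1}$ on $B$.
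Since $b_0 \leq S_B \leq F$ on $B$, the integral $\int F^\theta d\nu$ is then at
most
\begin{equation}\label{profile_form}
 M b_0^\theta + y_{C_1}\bigl((b_0+b_1)^\theta - b_0^\theta\bigr)
 + \sum_B p\,d_B \int_B (F^\theta - S_B^\theta)\, d\lambda .
\end{equation}
Call the profile \emph{admissible} for the weights $(u_j)$ if
\eqref{profile_form} is at most $\sum_j u_jb_j^\theta$ for every test function.
The expression \eqref{profile_form} is linear in the profile, with non-negative
coefficients. Hence a profile that is entrywise at most a convex combination of
admissible profiles is itself admissible.

For $0<t<u$ define
\[
 W(t,u) = t\,\bigl(1-(t/u)^{3/4}\bigr)^{-4/3}.
\]
With $s = (t/u)^{3/4}$, the convexity inequality
$(a+b)^\theta \leq (1-s)^{-4/3}a^\theta + s^{-4/3}b^\theta$ becomes
\begin{equation}\label{two_term}
 t(a+b)^\theta \leq W(t,u)\,a^\theta + u\,b^\theta \qquad (a,b \geq 0).
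\end{equation}
We also have
\begin{equation}\label{W_derivatives}
 \partial_t W = (1-s)^{-7/3} \geq 1, \qquad
 \partial_t^2 W = \frac{7}{4u}\,s^{-1/3}(1-s)^{-10/3}>0 .
\end{equation}
The last expression increases for $s \geq \frac1{11}$, so $\partial_t^3W \geq 0$
whenever $t/u \geq 0.1$.

\begin{lemma}\label{criterion_lemma}
Let $0 < \bar d < w$, and put
\[
 \epsilon(d) = \frac{W(d,w)-d}{p}, \qquad
 u_j = p^{1-j}\bigl(\kappa w^{3/4} + (j-2)\bar d^{\,3/4}\bigr)^{4/3}
 \quad (j \geq 2).
\]
A profile with positive entries is admissible for $(u_j)_{j \geq 0}$ provided that,
for all classes $B$ and $B'$, we have $d_B \leq \bar d$,
$y_B + \epsilon(d_B)<u_1$, and
\begin{align}
 M - y_B + W(y_B + \epsilon(d_B),u_1) &\leq u_0, \label{first_condition}\\
 M - y_B + W(y_B,u_1) + \epsilon(d_{B'}) &\leq u_0. \label{second_condition}
\end{align}
When $d_{B'} \leq d_B$, condition \eqref{second_condition} follows from
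\eqref{first_condition}.
\end{lemma}

\begin{proof}
Define $r_B>0$ by $d_B^{3/4}(r_B+\kappa) = \kappa w^{3/4}$, so that
$d_B(1+\kappa/r_B)^{4/3} = W(d_B,w)$. Let $N = \sum_{j \geq 2}\one_{C_j}$. On $B$,
H\"older's inequality gives
\[
 F^\theta \leq (r_B+N)^{4/3}
 \Bigl(r_B^{-4/3}S_B^\theta + \sum_{j \geq 2} b_j^\theta \one_{C_j}\Bigr),
\]
that is,
\begin{equation}\label{holder}
 F^\theta - S_B^\theta \leq S_B^\theta\bigl((1+N/r_B)^{4/3}-1\bigr)
 + \sum_{j \geq 2} b_j^\theta (r_B+N)^{4/3}\one_{C_j}.
\end{equation}
Insert this in the last sum of \eqref{profile_form}.

Conditionally on $V \geq 1$, the variable $V$ has the law of $1+V$. So
Minkowski's inequality gives
\[
 d_B\,\E\bigl((1+V/r_B)^{4/3}-1\bigr)
 \leq \frac{d_B}{p}\bigl((1+\kappa/r_B)^{4/3}-1\bigr) = \epsilon(d_B).
\]
By Lemma \ref{nesting_lemma} with $l=1$, the first term of \eqref{holder}
contributes at most $\max_B \epsilon(d_B)S_B^\theta$ in total.

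Next let $j \geq 2$ and $C_j \subset B$. On $C_j$ we have
$N \leq j-1+\sum_{i>j}\one_{C_i}$. Lemma \ref{nesting_lemma} with $l=j$, followed
by Minkowski's inequality, bounds the coefficient of $b_j^\theta$ by
\[
 p^{1-j}d_B\, \E(r_B+j-1+V)^{4/3}
 \leq p^{1-j}d_B(r_B+\kappa+j-2)^{4/3} \leq u_j .
\]

What remains of \eqref{profile_form} is
\[
 (M-y_{C_1})b_0^\theta + y_{C_1}(b_0+b_1)^\theta
 + \max_B \epsilon(d_B)S_B^\theta .
\]
If the maximum is attained at $B=C_1$, this is at most
$u_0b_0^\theta+u_1b_1^\theta$ by \eqref{two_term} and \eqref{first_condition}.
Otherwise $S_B=b_0$ at the maximum, and we use \eqref{two_term} and
\eqref{second_condition}. The last assertion of the lemma holds because
$\partial_tW \geq 1$.
\end{proof}

\subsection{The general step}
The following inequality relates the mass of a fiber to its density.

\begin{lemma}\label{density_lemma}
For $0 \leq \alpha<1$,
\[
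 \frac{1-\alpha^\theta}{1-\alpha} \leq 1.02 + 1.3152\,\alpha^{7/6}.
\]
\end{lemma}

\begin{proof}
Choose $a$ and $b$ so that $a+b\alpha^{7/6}$ has the same value and derivative as
the left side at $\alpha=\frac14$. This gives $a = 1.01987\ldots$ and
$b = 1.31515\ldots$. With $\alpha=t^6$, it is enough to show that
\[
 P(t) = (a+bt^7)(1-t^6)-(1-t^{14}) = (a-1) - at^6 + bt^7 - bt^{13} + t^{14}
\]
is non-negative on $[0,1]$. By Descartes' rule of signs, $P$ has at most four
positive roots, counted with multiplicity. It has a double root at $4^{-1/6}$ and
a root at $1$. Since $P'(1) = 14-6(a+b)<0$, it has another root beyond $1$. So
$P$ does not change sign in $(0,1)$, and $P(0)>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{step_theorem}]
If $\alpha=\alpha(x)<1$, let $\nu_x$ have constant density
\[
 h = \min\Bigl(\frac{15}{7},\ \frac{1-\alpha^\theta}{1-\alpha}\Bigr)
\]
with respect to $\lambda$ on the surviving part of the fiber. If $\alpha=1$, let
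$\nu_x=0$. Put $A = \frac{45}{49}(\frac{15}{14})^{4/3}$, so that $1<A<1.007$. The
line $\frac{15}{7}(1-\alpha)$ is tangent to the concave function
$1-A\alpha^\theta$ at $\alpha=\frac{14}{15}$. Therefore
\[
 |\nu_x| = \min\bigl(1-\alpha^\theta, \tfrac{15}{7}(1-\alpha)\bigr)
 \geq 1-1.007\,\alpha^\theta ,
\]
and \eqref{alpha_moment} gives
\[
 |\mu'| \geq |\mu|\Bigl(1-\frac{1.007\,\beta(\mu)}{(p-1)^\theta}\Bigr)>0 .
\]

Set $m(h) = 1-0.578(h-1.02)^2$. Since $0.578 \cdot 1.3152^2<1$, Lemma
\ref{density_lemma} shows that $|\nu_x| \leq m(h)$ if $h \geq 1.02$. If
$h<1.02$, we use $|\nu_x| \leq 1 = m(1.02)$. Thus every $\nu_x$ is bounded by one
of the profiles
\begin{equation}\label{uniform_profiles}
 M = m(h), \qquad y_B=d_B=h/p, \qquad\qquad 1.02 \leq h \leq \tfrac{15}{7}.
\end{equation}
By Lemma \ref{growth_lemma}, it suffices to find weights with
$\sum_j u_j \leq G_p$ for which all these profiles are admissible.

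\smallskip\noindent\emph{Choice of weights.}
Put
\[
 H(z) = z + \frac{W(z,3^{4/3})-z}{p}, \qquad s = \frac{p-2}{2p-2}, \qquad
 U = s^{-4/3}H(1),
\]
so that $H(1) = 1+((3/2)^{4/3}-1)/p$ and $H'(1) = 1+((3/2)^{7/3}-1)/p$. Put also
\[
 \sigma = \frac{(1-s)^{-7/3}H'(1)-1}{p}, \qquad
 h_* = 1.02+\frac{\sigma}{1.156}, \qquad \bar z = \frac{15}{7h_*}.
\]
For $p \geq 7$ we have $0<\sigma<0.74$, hence $1.02<h_*<1.67$, and $U<3.6$. Apply
Lemma \ref{criterion_lemma} with
\[
 \bar d = \frac{15}{7p}, \qquad w = \frac{3^{4/3}h_*}{p}, \qquad
 u_1 = \frac{Uh_*}{p}.
\]
All the $d_B$ are equal, so only \eqref{first_condition} is needed. As $W$ is
homogeneous of degree one, its left side for the profile
\eqref{uniform_profiles} is
\[
 \Psi(h) = m(h) + \frac{h_*}{p}\bigl(W(H(z),U)-z\bigr), \qquad z = h/h_* .
\]
We take $u_0 = \Psi(h_*)$. Then $\sum_j u_j = m(h_*)+h_*\tau$, where
\begin{equation}\label{tau_formula}
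 p\tau = H(1)\bigl(s^{-4/3}+(1-s)^{-4/3}\bigr) - 1
 + \sum_{k \geq 0} p^{-k-1}\bigl(3\kappa+k\bar z^{3/4}\bigr)^{4/3}.
\end{equation}
We verify below that
\begin{equation}\label{three_checks}
 H(\bar z)<U, \qquad \Psi(\tfrac{15}{7})<\Psi(h_*), \qquad
 m(h_*)+h_*\tau \leq G_p .
\end{equation}

Assume \eqref{three_checks} for now. The first inequality shows that $\Psi$ is
defined on $[1.02,\frac{15}{7}]$. There $H(z) \geq z>0.6$, so both occurrences of
$W$ in $\Psi$ have $t/u>0.1$. By \eqref{W_derivatives} and the chain rule,
$\Psi''' \geq 0$, so $\Psi'$ is convex. Moreover
$\Psi'(h_*) = -1.156(h_*-1.02)+\sigma = 0$. By the second inequality, $\Psi'$ is
negative somewhere to the right of $h_*$. Convexity now forces $\Psi'>0$ to the
left of $h_*$, while to the right $\Psi'$ is at first negative and changes sign
at most once. Hence $\Psi \leq \Psi(h_*) = u_0$ on the whole interval, as
required.

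\smallskip\noindent\emph{The primes $p \leq 37$.}
Evaluating the formulas above gives the following rounded values, which confirm
\eqref{three_checks}.
\begin{center}
\begin{tabular}{|c||c|c|c|c|c|c|}
\hline
$p$ & $h_*$ & $H(\bar z)/U$ & $\Psi(15/7)$ & $\Psi(h_*)$ & $\sum u_j$ & $G_p$\\
\hline
7  & 1.4289 & 0.498 & 1.156 & 1.161 & 2.08651 & 2.10820\\
11 & 1.3041 & 0.600 & 1.090 & 1.115 & 1.54417 & 1.54554\\
13 & 1.2654 & 0.632 & 1.058 & 1.100 & 1.43286 & 1.43331\\
17 & 1.2124 & 0.676 & 0.998 & 1.080 & 1.30620 & 1.30629\\
19 & 1.1935 & 0.691 & 0.971 & 1.073 & 1.26691 & 1.26698\\
23 & 1.1650 & 0.715 & 0.920 & 1.061 & 1.21228 & 1.21234\\
29 & 1.1362 & 0.739 & 0.854 & 1.050 & 1.16231 & 1.16237\\
31 & 1.1290 & 0.745 & 0.835 & 1.047 & 1.15048 & 1.15055\\
37 & 1.1119 & 0.759 & 0.783 & 1.039 & 1.12348 & 1.12354\\
\hline
\end{tabular}
\end{center}

\smallskip\noindent\emph{The primes $p \geq 41$.}
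Here $3.9<p\sigma<4.04$. Thus $h_*<1.11$ and $\Psi(h_*)>m(h_*)>0.99$. Also
$\bar z<2.101$, and $\bar z<2$ if $p \leq 53$. From
\[
 H(\bar z) \leq \bar z\,(1+2.2/p), \qquad U \geq 2^{4/3}(1+2/p)
\]
we get $H(\bar z)/U \leq 0.4\bar z<1$ and
\[
 \Psi(\tfrac{15}{7}) \leq 0.272 + \frac{15}{7p}
 \Bigl(1.06\bigl(1-(0.4\bar z)^{3/4}\bigr)^{-4/3}-1\Bigr).
\]
The right side is below $0.9$ when $p \geq 41$ and $\bar z<2$, and also when
$p \geq 59$ and $\bar z<2.101$. This gives the first two parts of
\eqref{three_checks}.

For the third, insert in \eqref{tau_formula} the bounds
\begin{gather*}
 s^{-4/3}+(1-s)^{-4/3} \leq 2^\theta\Bigl(1+\frac{1.64}{p^2}\Bigr), \qquad
 \kappa^{4/3} \leq 1+\frac{1.57}{p},\\
 \sum_{k \geq 1} p^{1-k}\bigl(3\kappa+k\bar z^{3/4}\bigr)^{4/3}
 \leq \sum_{k \geq 1} 41^{1-k}(3.087+1.746k)^{4/3}<8.49 .
\end{gather*}
They give
\[
 \tau \leq \frac{4.0397}{p}+\frac{7.941}{p^2}+\frac{23.7}{p^3}
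 \leq \frac{4.04}{p-2}+\frac{0.033}{p^2}.
\]
Completing the square in $h_*$, we conclude that
\[
 m(h_*)+h_*\tau \leq 1+1.02\,\tau+\frac{\tau^2}{2.312}
 \leq 1+\frac{4.1208}{p-2}+\frac{0.034+7.063}{(p-2)^2} \leq G_p . \qedhere
\]
\end{proof}

\section{Explicit calculation at the primes 3 and 5}\label{initial_section}

In this section we prove Theorem \ref{initial_theorem}. The mass lost at the
prime $5$ will be expressed through two convex increasing functions on
$[1,\infty)$,
\begin{align*}
 g_1(k) &= 0.6(k-1)+0.3(k-2)_+ + 0.2(k-3)_+,\\
 g_2(k) &= 0.09(k-1)+0.225(k-2)_+ + 0.07(k-3)_+ .
\end{align*}

\subsection{The prime 3}

\begin{lemma}\label{three_lemma}
There is a probability measure $\mu$ on $R_{\{3\}}$ such that every load $D$
satisfies
\[
 \int D^\theta d\mu \leq 6.427, \qquad \int g_1(D)\,d\mu \leq 0.651, \qquad
 \int g_2(D)\,d\mu \leq 0.17 .
\]
If $9 \nmid Q$, the three bounds may be replaced by $3.02$, $0.3$ and $0.045$.
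\end{lemma}

\begin{proof}
If $9 \nmid Q$, take the uniform measure on two surviving classes modulo $3$. A
load equals $1$ on one of them and is at most $2$ on the other, which gives the
stated bounds.

In general, by discarding more points if necessary, we may suppose that a class
modulo $3$ and a class modulo $9$ disjoint from it have been removed, and that
all further classes removed have distinct moduli $3^j$ with $j \geq 3$. Five
classes $B_1,\ldots,B_5$ modulo $9$ remain. Number them so that $B_1,B_2,B_3$ lie
in one class modulo $3$ and $B_4,B_5$ in another. Since
$\sum_{j \geq 3}3^{2-j}=\frac12$, there are $\delta_i \geq 0$ with
$\sum_i\delta_i=\frac12$ such that at most a proportion $\delta_i$ of $B_i$ is
removed.

For the extreme case $\delta_l=\frac12$ we use a vector of masses $y^{(l)}$. Let
\[
 y^{(3)} = (0.2,\ 0.2,\ 0.14,\ 0.23,\ 0.23), \qquad
 y^{(5)} = (0.197,\ 0.197,\ 0.197,\ 0.2445,\ 0.1645).
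\]
Obtain $y^{(1)}$ and $y^{(2)}$ from $y^{(3)}$, and $y^{(4)}$ from $y^{(5)}$, by the
transposition that puts the smallest entry in place $l$. Let $d^{(l)}$ be
$y^{(l)}$ with its $l$th entry doubled. Now put
\[
 y = \sum_l 2\delta_l\,y^{(l)}, \qquad d = \sum_l 2\delta_l\,d^{(l)},
\]
and let $\mu$ spread the mass $y_i$ uniformly over the surviving part of $B_i$.

We claim that $\mu \leq 9d_i\lambda$ on $B_i$. Write
$y_i = \delta_i a+(1-2\delta_i)b$, where $a=d_i^{(i)} \geq 0.28$ and
$b \leq 0.2445$ is an average of the $y_i^{(l)}$ with $l \neq i$. Then
\[
 \frac{y_i}{1-\delta_i} = b+(a-b)\frac{\delta_i}{1-\delta_i}
 \leq b+2\delta_i(a-b) = d_i ,
\]
which proves the claim.

On the support of $\mu$, a load is at most a finite sum
$1+\sum_{j \geq 1}\one_{C_j}$, where $C_j$ is a class modulo $3^j$, $C_1$ is one of
the two surviving classes modulo $3$, and $C_2$ is one of the $B_i$. Let
$k_i \in \{1,2,3\}$ be the value of $1+\one_{C_1}+\one_{C_2}$ on $B_i$. Let $f$ be
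one of our three functions, and put $e_k = \E f(k+V)-f(k)$. Lemma
\ref{nesting_lemma} with $p=3$ and $l=2$ gives
\begin{equation}\label{three_bound}
 \int f(D)\,d\mu \leq \sum_i y_i f(k_i) + \max_i d_i e_{k_i}.
\end{equation}
The right side is convex in $(y,d)$. By symmetry it therefore suffices to
evaluate it at $(y^{(l)},d^{(l)})$ for $l=3$ and $l=5$, with each of the ten
choices of $(C_1,C_2)$. The table gives the $e_k$ and the largest of the ten
values, all rounded up.
\begin{center}
\begin{tabular}{|c||c|c|c||c|c|}
\hline
$f$ & $e_1$ & $e_2$ & $e_3$ & $l=3$ & $l=5$\\
\hline
$k^\theta$ & 3.0608 & 5.1427 & 7.4875 & 6.407 & 6.427\\
$g_1$ & 0.3612 & 0.4834 & 0.55 & 0.640 & 0.651\\
$g_2$ & 0.0864 & 0.1692 & 0.1925 & 0.159 & 0.170\\
\hline
\end{tabular}
\end{center}
For $l=5$ the largest value occurs at $C_1 \supset C_2=B_1$ in the first two rows,
and at $C_1 \supset C_2=B_4$ in the third.
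\end{proof}

\subsection{The prime 5}
Let $p=5$. Consider the three pairs
\begin{equation}\label{nodes}
 (M,\eta) = (3.39,\ 0.881), \quad (2.7,\ 1), \quad (1.485,\ 1.1).
\end{equation}
Call a profile \emph{extreme} if, for one of these pairs, its first entry is $M$
and each $(y_B,d_B)$ is either $(\eta,\eta)$ or $(0.7\eta,1.4\eta)$.

\begin{lemma}\label{five_lemma}
There are weights with $\sum_j u_j \leq 9.112$ for which every extreme profile is
admissible.
\end{lemma}

\begin{proof}
Use Lemma \ref{criterion_lemma} with $w=3.5$, $\bar d=1.54$, $u_0=4.852$ and
$u_1=2.85$. Since $\kappa_5<1.285$,
\[
 \sum_{j \geq 2}u_j \leq \sum_{k \geq 0}5^{-k-1}(3.2882+1.3825k)^{4/3}<1.41 .
\]
The left sides of \eqref{first_condition} and \eqref{second_condition} are
listed below, rounded up. The second is needed only when $d_B=\eta$ and
$d_{B'}=1.4\eta$.
\begin{center}
\begin{tabular}{|c|c|c||c|c|c|}
\hline
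$M$ & $y_B$ & $d_B$ & $\epsilon(d_B)$ & \eqref{first_condition} &
\eqref{second_condition}\\
\hline
3.39  & 0.881  & 0.881  & 0.1403 & 4.850 & 4.62\\
3.39  & 0.6167 & 1.2334 & 0.3107 & 4.740 & \\
2.7   & 1      & 1      & 0.1873 & 4.847 & 4.39\\
2.7   & 0.7    & 1.4    & 0.4312 & 4.851 & \\
1.485 & 1.1    & 1.1    & 0.2346 & 4.448 & 3.65\\
1.485 & 0.77   & 1.54   & 0.5600 & 4.746 & \\
\hline
\end{tabular}
\end{center}
Every entry in the last two columns is less than $u_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{initial_theorem}]
The measure $\mu$ of Lemma \ref{three_lemma} gives the first assertion. We extend
it to $R_{\{3,5\}}$. Fix $x \in R_{\{3\}}$, and let $\delta_B$ be the proportion of
the class $B \bmod 5$ that is removed in the fiber above $x$. Give this class the
weight $c(\delta_B)$, where
\[
 c(\delta) = \min\bigl(1-0.6\delta,\ 1.4(1-\delta)\bigr).
\]
At most $K_1=K_1(x)$ classes modulo $5$ are removed outright. Over the other
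classes, the sum of the $\delta_B$ is at most $K'/4$, where
\[
 K' = \sum_{j \geq 2}4 \cdot 5^{1-j}K_j
\]
is a convex combination of loads. The function
$1-c(\delta) = 0.6\delta+0.8(\delta-\frac12)_+$ is increasing and superadditive on
$[0,\infty)$. Hence
\[
 \sum_B c(\delta_B) \geq \xi := 5-K_1-0.15K'-0.2(K'-2)_+ .
\]
Since $K_1,K' \geq 1$, we have $\xi \leq 3.85$. Define
\[
 M(\xi) = \min(1.08+0.6\xi,\ 0.27+0.9\xi,\ 1.1\xi).
\]
If $\xi \leq 0$, let $\nu_x=0$. Otherwise let $\nu_x$ have total mass $M(\xi)$,
shared among the classes $B$ in proportion to $c(\delta_B)$, and uniform on the
surviving part of each class.

We check that $\nu_x$ is bounded by an admissible profile when $\xi>0$. Put
$\eta=M(\xi)/\xi$. For each class with $\delta=\delta_B<1$ we may take
\[
 (y_B,d_B) = \eta\,\Bigl(c(\delta),\ \frac{c(\delta)}{1-\delta}\Bigr),
\]
and the other classes carry no mass. If $\delta \leq \frac12$, the pair in
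parentheses is entrywise at most $(1-2\delta)(1,1)+2\delta(0.7,1.4)$. If
$\delta \geq \frac12$, it is at most $(0.7,1.4)$. On each of the intervals
$[1.35,2.7]$ and $[2.7,3.85]$, the function $M(\xi)$ is linear and $\eta$ is
convex, and their values at the endpoints are bounded by the pairs
\eqref{nodes}. For $\xi \leq 1.35$ we have $M(\xi) \leq 1.485$ and $\eta=1.1$. So
$(M(\xi),\eta)$ is always at most a convex combination of the pairs
\eqref{nodes}. Taking the product of these convex combinations, we see that our
profile is at most a convex combination of extreme profiles. Lemmas
\ref{five_lemma} and \ref{growth_lemma} now give
\begin{equation}\label{five_growth}
 \beta(\mu')|\mu'| \leq 9.112\,\beta(\mu),
\end{equation}
provided that $\mu' \neq 0$.

It remains to bound $|\mu'|$ from below. In every fiber,
\[
 |\nu_x| \geq M(\xi) = 3.39-0.6(3.85-\xi)-0.3(2.7-\xi)_+-0.2(1.35-\xi)_+ .
\]
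From the definition of $\xi$,
\begin{align*}
 3.85-\xi &= (K_1-1)+0.15(K'-1)+0.2(K'-2)_+,\\
 (2.7-\xi)_+ &\leq (K_1-2)_+ + 0.35(K'-2)_+,\\
 (1.35-\xi)_+ &\leq (K_1-3)_+ + 0.35(K'-3)_+ .
\end{align*}
Therefore $|\nu_x| \geq 3.39-g_1(K_1)-g_2(K')$. Since $g_2$ is convex, Lemma
\ref{three_lemma} yields
\[
 |\mu'| \geq 3.39-0.651-0.17 = 2.569 ,
\]
and $|\mu'| \geq 3.045$ if $9 \nmid Q$. By \eqref{five_growth}, the bias of $\mu'$
in these two cases is at most
\[
 \frac{9.112 \cdot 6.427}{2.569}<22.8 \qquad\text{and}\qquad
 \frac{9.112 \cdot 3.02}{3.045}<9.04 . \qedhere
\]
\end{proof}

\section{The remaining primes}\label{final_section}

Let $\mu$ be a non-zero finite measure on $R_\cP$. Suppose that the prime factors
of $Q$ outside $\cP$ are $p_1<\cdots<p_k$, all at least $11$. Put
\[
 \Pi_i = \prod_{l \leq i}G_{p_l}, \qquad
 T_i = \sum_{l \leq i}\frac{\Pi_{l-1}}{(p_l-1)^\theta}.
\]
We claim that the system does not cover $\zed$ if
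\begin{equation}\label{final_criterion}
 1.007\,\beta(\mu)\,T_k<1 .
\end{equation}
Indeed, Theorem \ref{step_theorem} successively produces non-zero measures
$\mu_i$ on $R_{\cP \cup \{p_1,\ldots,p_i\}}$ with
\[
 \frac{\Pi_i}{\beta(\mu_i)} \geq \frac{1}{\beta(\mu)}-1.007\,T_i .
\]
For $i<k$, \eqref{final_criterion} shows that the right side exceeds
$1.007\,\Pi_i(p_{i+1}-1)^{-\theta}$, which is the hypothesis needed for the next
step. The last measure $\mu_k$ is non-zero, and this proves the claim.

\begin{proof}[Proof of Theorem \ref{main_theorem}]
Suppose that $Q$ is odd and $315 \nmid Q$. We use Theorem \ref{initial_theorem},
and Theorem \ref{step_theorem} at $p=7$, where $G_7=2.1082$ and $6^\theta>65.41$.
\begin{itemize}
\item If $7 \nmid Q$, take $\cP=\{3,5\}$ and a measure of bias at most $22.8$.
\item If $5 \nmid Q$, start from bias at most $6.427$ on $R_{\{3\}}$ and add the
prime $7$. This gives bias less than $15.1$, with $\cP=\{3,7\}$.
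\item If $9 \nmid Q$, start from bias at most $9.04$ on $R_{\{3,5\}}$ and add the
prime $7$. This gives bias less than $22.2$, with $\cP=\{3,5,7\}$.
\end{itemize}
In each case $\beta(\mu) \leq 22.8$, and all other prime factors of $Q$ are at
least $11$. Since $G_p>1$, Proposition \ref{sum_proposition} gives $T_k<0.0433$.
As
\[
 1.007 \cdot 22.8 \cdot 0.0433<0.995 ,
\]
condition \eqref{final_criterion} holds, and the system is not a covering.
\end{proof}

\begin{proof}[Proof of Theorem \ref{second_theorem}]
For any odd $Q$, adding the prime $7$ to the measure of Theorem
\ref{initial_theorem} gives a measure on $R_{\{3,5,7\}}$ of bias less than $74.1$.
So \eqref{final_criterion} holds whenever $T_k \leq 0.013$. The terms
$p=11,13,17$ of the series in Proposition \ref{sum_proposition} have sum between
$0.0127$ and $0.0128$, and $G_{11}G_{13}G_{17}>2.89$.

Suppose that a covering has $Q$ odd with at most six distinct prime factors. By
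Theorem \ref{main_theorem} these include $3$, $5$ and $7$, so $k \leq 3$. Both
$G_p$ and $(p-1)^{-\theta}$ decrease with $p$, so $T_k<0.0128$, a contradiction.
If none of $11$, $13$, $17$ divides $Q$, then $T_k<(0.0433-0.0127)/2.89<0.011$,
again a contradiction.
\end{proof}

To rule out odd coverings altogether by \eqref{final_criterion}, it would be
enough to find a measure on $R_{\{3,5,7\}}$ of bias at most $22.8$. Our bound is
$74.1$, so the argument as it stands misses the full problem by a factor of more
than three.

\appendix

\section{Explicit estimates for the sum over primes}\label{prime_appendix}

We use the following inequality of Rosser and Schoenfeld \cite[Theorem~8]{RS62},
in which $\gamma$ is Euler's constant:
\begin{equation}\label{mertens}
 \prod_{p \leq x}\frac{p}{p-1}<e^\gamma\Bigl(\log x+\frac{1}{2\log x}\Bigr)
 \qquad (x \geq 286).
\end{equation}

\begin{proof}[Proof of Proposition \ref{sum_proposition}]
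Let $T(x)$ be the part of the series with $p \leq x$, and let
$\Pi(x)=\prod_{11 \leq p \leq x}G_p$. Direct evaluation gives these rounded values.
\begin{center}
\begin{tabular}{|c||c|c|c|c|c|}
\hline
$x$ & 17 & 31 & 100 & 300 & 1000\\
\hline
$T(x)$ & 0.01276 & 0.02259 & 0.03348 & 0.03936 & 0.04185\\
$\Pi(x)$ & 2.894 & 5.944 & 16.28 & 39.05 & 83.98\\
\hline
\end{tabular}
\end{center}
The numerical facts that we need are
\[
 T(1000)<0.04187, \qquad \Pi(1000)<84.1, \qquad
 \prod_{p<1000}\frac{p}{p-1}>12.35 .
\]

The first prime after $1000$ is $1009$. For $p \geq 1009$,
\[
 1+\frac{4.121}{p-1} \leq G_p \leq \exp\Bigl(\frac{4.121}{p-2}\Bigr)
 \leq \Bigl(\frac{p}{p-1}\Bigr)^{4.13}.
\]
Put $L(x)=\Pi(x)/\Pi(1000)$. For $x \geq 1009$ write $x-1=1008e^t$ and
$v=1+t/6.98$. Then $\log x \leq \log 1009+t$, and \eqref{mertens} gives
\[
 L(x) \leq (1.008v)^{4.13} \leq 1.034\,(0.87v^4+0.13v^5).
\]
The lower bound for $G_p$ and partial summation yield
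\begin{align*}
 \sum_{p>1000}\frac{L(p-1)}{(p-1)^{7/3}}
 &\leq \frac{1}{4.121}\sum_{p>1000}\frac{L(p)-L(p-1)}{(p-1)^{4/3}}
 = \frac{1}{4.121}\int_{1009}^\infty \frac43\,\frac{L(x)-1}{(x-1)^{7/3}}\,dx\\
 &\leq \frac{1008^{-4/3}}{4.121}\int_0^\infty
 \bigl(1.034\,(0.87v^4+0.13v^5)-1\bigr)\,\tfrac43 e^{-4t/3}\,dt .
\end{align*}
Since $\int_0^\infty t^n\,\frac43e^{-4t/3}dt = n!\,(3/4)^n$, the last integral
equals $0.690\ldots$. The whole series is therefore less than
\[
 0.04187+\frac{84.1 \cdot 0.7}{4.121 \cdot 1008^{4/3}}
 <0.04187+0.00142<0.0433 . \qedhere
\]
\end{proof}

\begin{thebibliography}{9}

\bibitem{BBMST21}
P.~Balister, B.~Bollob\'as, R.~Morris, J.~Sahasrabudhe and M.~Tiba,
The Erd\H{o}s--Selfridge problem with square-free moduli,
\emph{Algebra Number Theory} 15 (2021), 609--626.

\bibitem{BBMST22}
P.~Balister, B.~Bollob\'as, R.~Morris, J.~Sahasrabudhe and M.~Tiba,
On the Erd\H{o}s covering problem: the density of the uncovered set,
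\emph{Invent. Math.} 228 (2022), 377--414.

\bibitem{BFF87}
M.~A. Berger, A.~Felzenbaum and A.~S. Fraenkel,
Necessary condition for the existence of an incongruent covering system with odd
moduli II, \emph{Acta Arith.} 48 (1987), 73--79.

\bibitem{DLLY26}
X.~Dai, H.~Li, J.~Li and S.~Yi,
On the moduli of distinct covering systems, arXiv:2611.15110 (2026).

\bibitem{E50}
P.~Erd\H{o}s,
On integers of the form $2^k+p$ and some related problems,
\emph{Summa Brasil. Math.} 2 (1950), 113--123.

\bibitem{H15}
B.~Hough,
Solution of the minimum modulus problem for covering systems,
\emph{Ann. of Math.} (2) 181 (2015), 361--382.

\bibitem{HN19}
R.~D. Hough and P.~P. Nielsen,
Covering systems with restricted divisibility,
\emph{Duke Math. J.} 168 (2019), 3261--3295.

\bibitem{RS62}
J.~B. Rosser and L.~Schoenfeld,
Approximate formulas for some functions of prime numbers,
\emph{Illinois J. Math.} 6 (1962), 64--94.

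\end{thebibliography}

\end{document}
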